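# Topological recursion for Muttalib–Borodin ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Muttalib–Borodin ensemble with a hard edge has a complete large $N$ expansion, for every real $\theta>0$ and every one-cut regular potential. The coefficients satisfy topological recursion with additional terms at the hard edge, built from Bernoulli polynomials. We compute the constant term of the free energy and illustrate the recursion on the Laguerre weight.

**Contents.** 1. Introduction. 2. Spectral curve and Laguerre partition function. 3. Loop equations. 4. Topological expansion. 5. Laguerre ensemble. Appendix A. Concentration.

## 1. Introduction

The Muttalib–Borodin ensemble [Mu, Bo] has partition function
$$Z_N(V,U)=\frac1{N!}\int_{[0,\infty)^N}\prod_{i<l}(\lambda_l-\lambda_i)(\lambda_l^\theta-\lambda_i^\theta)\prod_iW(\lambda_i)\,d\lambda_i,\qquad W(x)=x^\alpha e^{U(x)-V(x)/\hbar}.\tag{1.1}$$
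Here $\theta>0$ and $\alpha>-1$ are real, and we put
$$\nu=\frac{\alpha+1}{1+\theta}-\frac12,\qquad \hbar=\frac1{N+\nu},\qquad p=\frac\theta{1+\theta}.$$
The choice $U=\nu V$ gives the customary weight $x^\alpha e^{-NV}$. For $\theta=1$ this is the Hermitian matrix model with a hard edge. For linear $V$ it arises from random triangular matrices [FW].

Write $(\theta_1,\theta_2)=(1,\theta)$, $(\varepsilon_1,\varepsilon_2)=(1,-1)$ and $\Lambda(x,x')=-\sum_j\log|x^{\theta_j}-x'^{\theta_j}|$. Fix $b>0$. A continuous function $f:[0,\infty)\to\mathbb R$ is *admissible* if near $[0,b]$ it equals $f_1(x)+f_2(x^\theta)$, where $f_j$ is real analytic on an open interval containing $[0,b^{\theta_j}]$ and $f_j(0)=0$. We always fix such a splitting.

An admissible $V$ with $V(x)/\log x\to+\infty$ is *regular* if there are a probability measure $\mu=\psi(x)dx$ on $[0,b]$ and a constant $\ell$ such that:

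* $\psi$ is continuous and positive on $(0,b)$, and is asymptotic to positive multiples of $x^{p-1}$ at $0$ and of $\sqrt{b-x}$ at $b$;
* $V_{\rm eff}=V+\int\Lambda(\cdot,x')d\mu(x')-\ell$ vanishes on $[0,b]$ and is positive on $(b,\infty)$.

For $V_2=0$ this is the usual one-cut regularity condition [CR, WZ, W]. The measure $\mu$ is the equilibrium measure, with energy $\mathcal E=\frac12\iint\Lambda\,d\mu\,d\mu+\int V\,d\mu$. Throughout, $V$ is regular and $U$ is admissible with $|U|\le C(1+|V|)$.

The spectral curve $\Sigma$ is made from two sheets $\Sigma_j=\mathbb P^1\setminus[0,b^{\theta_j}]$ with coordinates $x_j=e^{\theta_ju}$. Glue the upper side of each slit to the lower side of the other, matching the real values of $u$. The slits become a closed curve, the *seam*. It passes through the hard edge $h$, where $x_j=0$, and the soft edge $s$, where $u=\log b$. Let $\sigma$ be the involution near $s$ that preserves $u$. The surface $\Sigma$ is a sphere. In the coordinate $z$ with values $0,\infty,-\theta$ at $h,\infty_1,\infty_2$ we have $z(s)=-1-\theta$ and
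$$du=\frac{z+1+\theta}{z(z+\theta)}dz,\qquad x_1=-\frac za\Big(1+\frac\theta z\Big)^{-1/\theta},\qquad a=\frac{(1+\theta)^{1+1/\theta}}b.\tag{1.2}$$
Up to an affine change of $z$, this is the conformal map of Claeys and Romano [CR]. Put $B(z,w)=dz\,dw/(z-w)^2$.

For admissible $f$ let $\hat f=\varepsilon_jf_j(x_j)$ on $\Sigma_j$ near the seam. The random measure $\mathcal M=\sum_i\delta_{\lambda_i}+\nu\delta_0-\hbar^{-1}\mu$ has mass zero. On $\Sigma_j$ define
$$y\,du=\varepsilon_j\,dx_j\int\frac{d\mu(\lambda)}{x_j-\lambda^{\theta_j}}-d\hat V,\qquad \phi\,du=\varepsilon_j\,dx_j\int\frac{d\mathcal M(\lambda)}{x_j-\lambda^{\theta_j}},\qquad \eta\,du=d\hat U.\tag{1.3}$$
Let $\beta\,du\,du'=dx_j\,dx_j'/(x_j-x_j')^2$ for two points on the same sheet, and $\beta=0$ for points on different sheets. The *correlators* are the cumulants of the resolvents, shifted by explicit terms:
$$\omega_n=\Big(\langle\phi(z_1),\dots,\phi(z_n)\rangle^c+\delta_{n,1}(y/\hbar+\eta)+\delta_{n,2}\beta\Big)du(z_1)\cdots du(z_n).$$

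The recursion needs two more pieces of notation. With $\varsigma(t)=2\sinh(t/2)$ and $B_k$ the Bernoulli polynomials, put
$$\mathcal C(t)=\frac{e^{\nu t}}{\varsigma(t)}+\frac{e^{-\theta\nu t}}{\varsigma(\theta t)}=\frac1{pt}+\sum_{k\ge0}c_kt^k,\qquad c_k=\frac{B_{k+1}(\nu+\frac12)}{(k+1)!}\big(1-(-\theta)^k\big).\tag{1.4}$$
Next suppose that $\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$ are formal series whose only term of negative order is $y\,du/\hbar$. Let $I=\{1,\dots,n\}$, take commuting variables $\tau_l$ with $\tau_l^2=0$, and write $\tau_K=\prod_{l\in K}\tau_l$. Put
$$\omega_m^\tau(w_1,\dots,w_m)=\sum_{K\subset I}\tau_K\,\omega_{m+|K|}(w_1,\dots,w_m,z_K)-\delta_{m,2}\frac{du(w_1)du(w_2)}{(u(w_1)-u(w_2))^2},$$
and, with $u=u(w)$, form the series
$$\frac{du}{\hbar t}\exp\bigg(-t\,y(w)+\sum_{m\ge1}\frac1{m!}\int_{u-\hbar t/2}^{u+\hbar t/2}\!\!\cdots\int_{u-\hbar t/2}^{u+\hbar t/2}\omega_m^\tau\bigg).\tag{1.5}$$
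For $2g-1+n\ge0$, its coefficient of $\hbar^{2g-1+n}\tau_I$ is a polynomial in $t$, which we write as
$$\omega_{g,n+1}(w,z_I)+\sum_{i\ge1}t^i\,\mathcal P^i_{g,n+1}(w,z_I).$$
Each integration contributes a factor $\hbar t$. Hence $\mathcal P^i_{g,n+1}$ involves only those $\omega_{g',n'}$ with $2g'-2+n'<2g-1+n$.

The leading term of $\log Z_N$ follows from large deviations [ESS]. For $\theta=1$ a complete expansion was proven by Borot and Guionnet [BG], and the recursion at a hard edge is described in [Che, DN]. Borot, Guionnet and Kozlowski [BGK] extended the expansion to analytic perturbations of the logarithmic interaction, where it obeys topological recursion [EO, BEO]. Their theorem applies to (1.1) on an interval away from the origin. It does not apply at the hard edge for $\theta\ne1$, since $\log\frac{x^\theta-x'^\theta}{x-x'}$ is unbounded there. Charlier [Cha] treated Fisher–Hartwig weights, also away from the origin. At the hard edge, Riemann–Hilbert methods give the leading asymptotics of the biorthogonal polynomials and local universality, for $\theta=\frac12$ [KM], for integer $\theta$ [WZ] and for all $\theta$ [W].

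These works leave open the complete expansion in the presence of the hard edge. The following two theorems supply it.

**Theorem 1.** *Locally uniformly for points with $x_j\notin[0,\infty)$, there are asymptotic expansions*
$$\omega_n\sim\sum_{g\in\frac12\mathbb N}\hbar^{2g-2+n}\omega_{g,n}.$$
*Here $\omega_{0,1}=y\,du$ and $\omega_{0,2}=B$. The term $\omega_{1/2,1}$ is the unique differential, holomorphic near the seam, such that $\omega_{1/2,1}-d\hat U$ extends holomorphically to each sheet. The function $y$ is a local coordinate at $h$. All other terms are rational with poles only at $s$ and $h$, and*
$$\begin{aligned}\omega_{g,n+1}(z,z_I)={}&\operatorname*{Res}_{w=s}\frac{\frac12\int_{\sigma w}^wB(z,\cdot)}{(y(w)-y(\sigma w))\,du(w)}\,Q(w,\sigma w)\\&-\operatorname*{Res}_{w=h}\sum_{i\ge1}\mathcal P^i_{g,n+1}(w,z_I)\,\partial_y^i\!\int_h^wB(z,\cdot)+\delta_{n,0}\,c_{2g-1}\,\partial_y^{2g-1}\!\int_h^wB(z,\cdot)\Big|_{w=h},\end{aligned}\tag{1.6}$$
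*where $\partial_y$ acts on $w$ and*
$$Q(w,w')=\omega_{g-1,n+2}(w,w',z_I)+\sum^\circ_{\substack{g_1+g_2=g\\K\sqcup K'=I}}\omega_{g_1,|K|+1}(w,z_K)\,\omega_{g_2,|K'|+1}(w',z_{K'}).$$
*The symbol $\circ$ omits the terms containing $\omega_{0,1}$.*

Let $\zeta(q)$ be the meromorphic continuation of the sum of Barnes zeta functions
$$\zeta(q)=\sum_{i,l\ge0}\Big[(\theta(i+l+1))^{-q}+(i+\theta l+\alpha+1)^{-q}\Big],\qquad\text{and put}\quad\kappa=\frac{c_1}p=\frac{(1+\theta)^2}{2\theta}\Big(\nu^2-\frac1{12}\Big).$$

**Theorem 2.** *Let $\omega_{g,n}$ be the correlators for $U=0$, and let $y'=dy/dz$ and $d\Phi=y\,du$. Then*
$$\log Z_N(V,0)\sim-\frac{\mathcal E}{\hbar^2}+N\log\frac{2\pi}{\sqrt\theta}+\kappa\log\frac\theta\hbar+\sum_{g=1,\frac32,2,\dots}\hbar^{2g-2}F_g,\tag{1.7}$$
$$F_1=\zeta'(0)+\frac{1+\theta}2\nu^2\log\frac a\theta+\Big(\kappa+\frac1{24}\Big)\log y'(h)-\frac1{24}\log y'(s),\tag{1.8}$$
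$$F_g=\frac1{2-2g}\Big(\operatorname*{Res}_h+\operatorname*{Res}_s\Big)\Phi\,\omega_{g,1}+C_g\qquad(g\ge\tfrac32).\tag{1.9}$$
*The constants $C_g$ depend only on $\theta$ and $\alpha$, and are fixed by Proposition 2.3. Moreover,*
$$\log\frac{Z_N(V,U)}{Z_N(V,0)}\sim\frac1\hbar\int U\,d\mu+\sum_{\substack{n\ge1\\2g-2+n\ge0}}\frac{\hbar^{2g-2+n}}{n!}\oint\!\cdots\!\oint\prod_{i=1}^n\frac{\hat U(z_i)}{2\pi \mathrm i}\;\omega_{g,n}.\tag{1.10}$$
*Each contour consists of a counterclockwise loop around the slit on each sheet, and the contours are nested.*

**Remark 1.1.** Let $U=0$. Half-integer genus then enters (1.6) only through the $c_k$ with $k$ even. These all vanish exactly when $\theta=1$, $\alpha=\frac{\theta-1}2$ or $\alpha=\theta$. In these cases the series in (1.7) is even in $\hbar$.

**Remark 1.2.** Formula (1.10) is a strong Szegő theorem to all orders. Its term $(g,n)=(0,2)$ gives a central limit theorem for every real $\theta$, with a variance that depends on $V$ only through $b$. Central limit theorems for biorthogonal ensembles with a finite recurrence appear in [BD]. For $\theta=1$ the constant term of $\log Z_N$ is computed in [CG].

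The first line of (1.6) is the usual recursion, and comes from the linear and quadratic loop equations. We use these equations only with test functions that vanish to high order at $h$. The missing information at $h$ comes from dilations of a single particle, which preserve the half-line. They give a loop equation of every degree on a contour that avoids the hard edge.

Writing shift operators as contour integrals is familiar from [BC]. The series (1.5) is the one used for higher loop equations and generalised topological recursion [DKPS, ABDKS]. The improvement of a concentration bound by repeated use of loop equations follows [BG].

Section 2 describes the curve and the Laguerre weight, which is the base case of Theorem 2. Section 3 derives the loop equations, and Section 4 proves both theorems. Section 5 contains low genus calculations. We write $\mathbb N=\{0,1,2,\dots\}$, and $C,\delta$ denote positive constants that may change from line to line.

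## 2. Spectral curve and Laguerre partition function

### 2.1. Spectral curve

Away from the edges, $u$ is a local coordinate along the seam. At $s$ we use $\sqrt{u-\log b}$. At $h$ we use the function $v$ equal to $(-x_1)^p$ on $\Sigma_1$ and to $-(-x_2)^{1-p}$ on $\Sigma_2$. The sheets thus fill complementary sectors at $h$. The differential $du$ has simple poles at $h,\infty_1,\infty_2$ with residues $1/p,-1,-1/\theta$, which gives (1.2). Complex conjugation on the sheets acts by $z\mapsto\bar z$.

For $L>b$ and small $r>0$ let
$$S_r=\{u:\operatorname{Re}u<\log L+r,\ |\operatorname{Im}u|<r\}.$$
Let $\hat S_r\subset\Sigma$ be the set of points, on either sheet or on the seam, with $u\in S_r$. It is a double cover of $S_r$, branched at $s$, with involution $\sigma$. Near $h$ it consists of two sectors, on which $\sigma^*v=e^{\pm2\pi\mathrm ip}v$. Put
$$\Omega_r=\Sigma\setminus(\hat S_r\cup\{h\}),\qquad\rho=\min(1,|e^u|),\qquad D_\epsilon=\{\rho<\epsilon\}.$$
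Near $h$ we have $\rho^p=|v|\asymp|z|$.

We use two oriented boundaries. The contour $\Gamma_r=\partial\hat S_r$ runs into $h$. The contour $\Gamma_{r,\epsilon}=\partial(\hat S_r\cup D_\epsilon)$ consists of one counterclockwise loop on each sheet.

**Proposition 2.1.** *The function $y$ is holomorphic near the seam, $y(h)=0$, and $dy\neq0$ at $h$ and $s$. If $L-b$ and $r_0$ are small, the only zero of $y-\sigma^*y$ in $\hat S_{r_0}$ is a simple zero at $s$, and $|y-\sigma^*y|\asymp\rho^p$ near $h$.*

*Proof.* Let $y_j(u)$ be the value of $y$ on $\Sigma_j$. The kernels $\theta_je^{\theta_ju}/(e^{\theta_ju}-\lambda^{\theta_j})$ have the same principal part at $u=\log\lambda$. So $y_1+y_2$ is holomorphic in $S_r$.

The function
$$\mathcal V(u)=\sum_j\Big(\operatorname{Re}V_j(e^{\theta_ju})-\int\log|e^{\theta_ju}-\lambda^{\theta_j}|\,d\mu\Big)-\ell$$
is continuous, invariant under conjugation, harmonic off the slit and zero on it. By reflection, the function equal to $\varepsilon_j\mathcal V$ on $\Sigma_j$ is harmonic on $\hat S_r$, with a removable singularity at $s$. Since $y_1-y_2=-2\partial_u\mathcal V$, the differential $(y-\sigma^*y)du$ is holomorphic on $\hat S_r$. On the seam, the Plemelj formula gives
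$$y-\sigma^*y=\mp2\pi\mathrm i\,x\psi(x).\tag{2.1}$$
Thus $y-\sigma^*y$ has a simple zero at $s$ and no zero between the edges.

For $\arg x_j\in[-\pi,\pi]$ we have $|x_j-\lambda^{\theta_j}|\ge\delta|\arg x_j|(|x_j|+\lambda^{\theta_j})$. As $p<\min(1,\theta)$, this gives $|y|\le C|v|/|\operatorname{Im}u|$ near $h$. Apply the maximum principle to $((u-u_0)^2-r^2)y$ on discs $|u-u_0|\le r$ centred on the seam. It follows that $y=O(v)$, so $y$ is holomorphic and zero at $h$. By (2.1) the zero is simple.

Near $h$, the function $y-\sigma^*y$ is therefore asymptotic to a nonzero multiple of $(1-e^{\pm2\pi\mathrm ip})v$. Compactness of the rest of the seam finishes the proof. ∎

We fix such $L$ and $r_0$, small enough that $V_j$ and $U_j$ are holomorphic near the closure of $e^{\theta_jS_{r_0}}$.

The regular potentials with given $b$ form a convex set, on which $\mu$ and $y$ are affine. All estimates below are uniform as $(V,U)$ moves along a compact line segment.

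### 2.2. Laguerre weight

**Proposition 2.2.** *Let $Y(z)$ be a real polynomial with $Y(0)=0$. There are a real polynomial $V(x)$ and a signed measure $\mu$ on $[0,b]$, of mass $-Y(-\theta)/\theta$, such that (1.3) gives $y=Y$ and $V+\int\Lambda\,d\mu$ is constant on $[0,b]$. The choice $Y=z$ gives the potential $ax$, which is regular.*

*Proof.* Put $\psi(x)=-\operatorname{Im}Y(z(x+\mathrm i0))/\pi x$, using boundary values on $\Sigma_1$. Let $-x_1V'(x_1)$ be the principal part of $Y$ at $\infty_1$.

The functions $(Y+x_1V')/x_1$ and $-Y/\theta x_2$ are holomorphic on $\Sigma_1$ and $\Sigma_2$ respectively. They vanish at infinity, and at the origin they are $O(|x_1|^{p-1})$ and $O(|x_2|^{-p})$. Hence they are the Stieltjes transforms of their jumps, which are $\mu$ and its image under $x\mapsto x^\theta$. The behaviour at $\infty_2$ gives the mass. Also $xV_{\rm eff}'=\operatorname{Re}(y_2-y_1)$ vanishes on $(0,b)$.

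For $Y=z$, (1.2) gives $V=ax$. The upper half of $\Sigma_1$ and its side of the seam lie in $\operatorname{Im}z<0$, so $\psi>0$. The edge behaviour holds because $z$ is a local coordinate at both edges. For $x>b$ we have $y_1<-1-\theta<y_2$, so $V_{\rm eff}'>0$. ∎

Let $\psi_0$ be the density for the potential $ax$. By (2.1),
$$\frac\psi{\psi_0}=\frac{y(z)-y(\sigma z)}{z-\sigma z}.\tag{2.2}$$
So $y'(h)$ and $y'(s)$ are the limits of $\psi/\psi_0$ at the two edges, and they are positive.

**Proposition 2.3.** *Write $-\mathcal C(-t)/\varsigma(\theta t)=\sum_{k\ge-2}e_kt^k$. Then*
$$\begin{aligned}\log Z_N(ax,0)\sim{}&\frac{1+\theta}{\hbar^2}\Big(\frac12\log\frac\theta a-\frac34\Big)+N\log\frac{2\pi}{\sqrt\theta}+\kappa\log\frac\theta\hbar\\&+\zeta'(0)+\frac{1+\theta}2\nu^2\log\frac a\theta-\sum_{k\ge1}(k-1)!\,e_k\Big(\frac\hbar\theta\Big)^k.\end{aligned}$$

*Proof.* By Andréief's identity $Z_N$ is the determinant of the moments $\int x^{i+\theta l}W\,dx$, $0\le i,l<N$. Since $\det\Gamma(n_l+i)=\prod_l\Gamma(n_l)\prod_{i<l}(n_l-n_i)$, we get
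$$Z_N(ax,0)=\Big(\frac\hbar a\Big)^{\frac{1+\theta}2(\hbar^{-2}-\nu^2)}\prod_{l=0}^{N-1}\theta^l\,l!\,\Gamma(\theta l+\alpha+1).\tag{2.3}$$
Let $\zeta_N$ be the part of $\zeta$ with $l<N$. By Lerch's formula for the derivative of the Hurwitz zeta function, the logarithm of the product in (2.3) is $\zeta_N'(0)+N\log(2\pi/\sqrt\theta)$. Summing geometric series gives
$$\zeta(q)-\zeta_N(q)=\frac1{\Gamma(q)}\int_0^\infty t^{q-1}e^{-\theta t/\hbar}\,\frac{-\mathcal C(-t)}{\varsigma(\theta t)}\,dt\sim\sum_{k\ge-2}e_k\frac{\Gamma(q+k)}{\Gamma(q)}\Big(\frac\hbar\theta\Big)^{q+k}.$$
By Watson's lemma this expansion holds uniformly near $q=0$ after continuation. Differentiate at $q=0$, and use $e_{-2}=1/p\theta$, $e_{-1}=0$ and $e_0=\kappa-\frac{1+\theta}2\nu^2$. ∎

## 3. Loop equations

We start from the following estimates, proven in Appendix A. Let $\langle\cdot\rangle'$ and $Z'$ be the expectation and the partition function of $N-1$ particles with the same weight $W$. Put
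$$\Pi_\delta(x)=\prod_{i=1}^{N-1}\prod_{j=1,2}\big(|x^{\theta_j}-\lambda_i^{\theta_j}|+\delta\big).$$

**Proposition 3.1.** *For large $N$:*

1. $\log Z_N=-N^2\mathcal E+O(N\log N)$.
2. *Outside an event of probability $O(e^{-N})$, for $j=1,2$ and all $f\in H^1(\mathbb R)$,*
$$\Big|\sum_if(\lambda_i^{\theta_j})-N\int f(\lambda^{\theta_j})\,d\mu\Big|\le CN^{2/3}\|f\|_{H^1}.$$
3. *There is $\delta>0$ such that $(Z'/Z_N)\,W(x)\langle\Pi_\delta(x)\rangle'\le e^{-\delta N}x^{-2}$ for all $x\ge L$.*

The left side of the third estimate bounds the one-point density. So all particles lie in $[0,L]$ with probability $1-O(e^{-\delta N})$. From now on we restrict (1.1) to $[0,L]^N$. This changes the quantities in Theorems 1 and 2 by exponentially small amounts. It also gives the deterministic bound $|\phi|\le CN$ on each $\Omega_r$.

Let $r\le r_0$ and $z_1,\dots,z_n\in\Omega_r$. Put
$$J=\frac y\hbar+\Theta,\qquad\Theta=\phi+\eta+\sum_l\tau_l\,\beta(\cdot,z_l),\qquad\langle X\rangle_\tau=\Big\langle X\prod_l\big(1+\tau_l\phi(z_l)\big)\Big\rangle.$$
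On $\Sigma_j$ define differential polynomials $R_k$ in $J$ by
$$R(t)=\frac{\theta_j}{\varsigma(\theta_jt)}\exp\int_{u-t/2}^{u+t/2}J\,du=\frac1t+\sum_{k\ge0}R_kt^k.\tag{3.1}$$

**Proposition 3.2.** *Let $f$ be bounded and holomorphic on $S_{3r/4}$, and exponentially small as $\operatorname{Re}u\to-\infty$. Let $\epsilon\le\frac12\min_l\rho(z_l)$ be small enough that $V_j$ and $U_j$ are holomorphic for $|e^u|<2\epsilon$. Then for each $k$, uniformly in the $z_l$,*
$$\frac1{2\pi\mathrm i}\int_{\Gamma_{r/2}}f\,\langle R_k\rangle_\tau\,du=O(e^{-\delta N}\sup|f|),\tag{3.2}$$
$$\frac1{2\pi\mathrm i}\int_{\Gamma_{r/2,\epsilon}}\langle R_k\rangle_\tau\,du=c_k\langle1\rangle_\tau+O(e^{-\delta N}).\tag{3.3}$$

*Proof.* Put $u_i=\log\lambda_i$ and
$$A_j(\xi)=U_j(\xi)-\frac{V_j(\xi)}\hbar+\sum_{z_l\in\Sigma_j}\tau_l\frac{\varepsilon_j\theta_j\,x_j(z_l)}{x_j(z_l)-\xi},$$
$$\Psi_j=\prod_{i<l}(\lambda_l^{\theta_j}-\lambda_i^{\theta_j})\prod_i\lambda_i^{\theta_j(\nu+1/2)}e^{A_j(\lambda_i^{\theta_j})},\qquad P_j(u)=x_j^\nu e^{A_j(x_j)}\prod_i(x_j-\lambda_i^{\theta_j}).$$
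Since $(1+\theta)(\nu+\frac12)=\alpha+1$, the functional $\langle\cdot\rangle_\tau$ is integration against $\Psi_1\Psi_2\prod du_i/(N!Z_N)$, up to a deterministic factor with coefficients $O(N^n)$.

The measure $\mu$ cancels from $J$, and $J=\varepsilon_j\partial_u\log P_j$. Hence
$$R(t)=\frac{\theta_j}{\varsigma(\theta_jt)}\,\frac{P_j(u+\varepsilon_jt/2)}{P_j(u-\varepsilon_jt/2)}.$$
This is meromorphic in $x_j$ across the slit, so we can evaluate both integrals by residues in the two $x_j$-planes. Fix distinct $\lambda_i>0$ and take $t$ small. The points $z_l$ lie outside the contours.

The residue of $R(t)du$ at $x_j=0$ is $e^{\varepsilon_j\theta_j\nu t}/\varsigma(\theta_jt)$. These two residues contribute only to (3.3), and their sum is $\mathcal C(t)$.

The remaining poles are at $u=u_i+\varepsilon_jt/2$. The residue there is $\varepsilon_j\Psi_j(u_i+\varepsilon_jt)/\Psi_j(u_i)$, where only the $i$th argument is shown. Take $f=1$ in the case of (3.3). After multiplication by $\Psi_1\Psi_2$, the two residues of $fR(t)du$ belonging to the $i$th particle add up to
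$$H(u_i+t/2)-H(u_i-t/2),\qquad H(u)=f(u)\,\Psi_1(u+t/2)\,\Psi_2(u-t/2).$$
Every Taylor coefficient in $t$ of this expression is a total derivative in $u_i$.

Integrate such a coefficient over $u_i\le\log L$. The boundary term at $-\infty$ vanishes, being $O(e^{(\alpha+1)u_i})$. At $\log L$, boundedly many derivatives fall on the factors of $\Psi_1\Psi_2$. So the boundary term, integrated over the other particles, is at most
$$CN^C\sup|f|\,(Z'/Z_N)\,W(L)\langle\Pi_\delta(L)\rangle'.$$
This is exponentially small by Proposition 3.1. The bound is uniform in the $z_l$, because $x_j(z_l)/(x_j(z_l)-e^{\theta_ju})$ and its $u$-derivatives are bounded for real $u\le\log L$. ∎

By (3.1), $k!R_k$ equals $J^{k+1}/(k+1)$ plus a differential polynomial in $J$ of degree at most $k-1$. Therefore
$$k!\,\hbar^kR_k=\frac{y^{k+1}}{(k+1)\hbar}+y^k\Theta+E_k.\tag{3.4}$$
Here $E_k$ is a finite sum of terms of the form $\hbar^d$ times a monomial of degree $i\le k+1$ in $\Theta$ and its $u$-derivatives, with
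$$d\ge\max(1,i-1).\tag{3.5}$$
The coefficients are differential polynomials in $y$. For example, $E_0=0$ and $E_1=\hbar(\Theta^2/2-\theta_j^2/24)$.

The first term of (3.4) contributes nothing to (3.2) or (3.3). Indeed $y^{k+1}du$ is holomorphic near the seam, including at $h$, by Proposition 2.1.

## 4. Topological expansion

### 4.1. Existence

Call a function on $\Omega_r^n$ *tempered* if it is bounded by $C\prod_l\rho(z_l)^{-C}$, with $C$ independent of $N$. Put $M_n=\langle\phi(z_1)\cdots\phi(z_n)\rangle$.

**Proposition 4.1.** *For every $q\in\frac13\mathbb N$ the following holds.*

$(\mathrm E_q)$ *For all $n$ and $0<r\le r_0$, the moment $M_n$ on $\Omega_r^n$ is a polynomial in $\hbar$ with tempered coefficients independent of $N$, plus $\hbar^{q-2n/3}$ times a tempered function.*

*Proof.* For $z\in\Omega_r\cap\Sigma_j$, the function $\xi\mapsto x_j/(x_j-\xi)$ has $C^1$ norm $O(\rho(z)^{-\theta_j})$ on $[0,L^{\theta_j}]$. Proposition 3.1 and the bound $|\phi|\le CN$ thus give $(\mathrm E_0)$, with the zero polynomial for $n\ge1$.

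Assume $(\mathrm E_q)$. We may discard the terms of the polynomial of degree at least $q-2n/3$. The remaining coefficients are then successive locally uniform limits of holomorphic functions, hence holomorphic. Cauchy's estimates on $u$-discs of fixed radius show that $(\mathrm E_q)$ also holds for all $u$-derivatives of the moments.

We prove $(\mathrm E_{q+1/3})$ for $M_{n+1}(z,z_1,\dots,z_n)$ on $\Omega_r^{n+1}$. Let $C_0$ be an exponent of temperedness that serves in $(\mathrm E_q)$ for the moments of order at most $n+2$ on $\Omega_{r/2}$. Choose an integer $m$ with $pm>2C_0$.

*Step 1: a formula for $\phi(z)$.* Put
$$G_z(w)=\frac1{du(z)}\int_h^wB(z,\cdot)=\frac{w(z+\theta)}{(z-w)(z+1+\theta)}.$$
The differential $\phi\,du$ is holomorphic at $\infty_1$ and $\infty_2$ because $\mathcal M$ has mass zero. Also $\phi$ is bounded on $\Omega_{r/2}$, and $G_z(h)=0$. Cauchy's formula therefore gives
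$$\phi(z)=\frac1{2\pi\mathrm i}\int_{\Gamma_{r/2}}G_z\,\phi\,du.$$

The function $G_z$ is bounded on $\hat S_{3r/4}\cup D_{\delta\rho(z)}$, uniformly in $z\in\Omega_r$. Near $h$ this holds because $w$ is separated from $z$ either in angle or in modulus. Expand in the local coordinate $y$ at $h$:
$$G_z=\sum_{k=1}^m\gamma_k(z)\,y^k+\tilde G_z.$$
Cauchy's estimates give $|\gamma_k(z)|\le C\rho(z)^{-pk}$, and on $\hat S_{3r/4}$ we have
$$|\tilde G_z(w)|\le C\big(\rho(w)/\rho(z)\big)^{p(m+1)}.$$
This is the Taylor remainder bound when $\rho(w)/\rho(z)$ is small, and it holds term by term otherwise.

Define
$$f_1=\frac{\tilde G_z-\sigma^*\tilde G_z}{y-\sigma^*y},\qquad f_0=\tilde G_z-f_1y.$$
Both functions are $\sigma$-invariant. By Proposition 2.1 they are holomorphic functions of $u\in S_{3r/4}$. Using the maximum principle near $s$, we get
$$|f_0|+|f_1|\le C\rho(z)^{-p(m+1)}\rho(w)^{pm}.\tag{4.1}$$
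Since $y(h)=0$, the integral of $y^k\phi\,du$ for $k\ge1$ can be moved away from $h$. With $\epsilon=\delta\prod_{l=1}^n\rho(z_l)$ we obtain
$$2\pi\mathrm i\,\phi(z)=\sum_{k=1}^m\gamma_k(z)\int_{\Gamma_{r/2,\epsilon}}y^k\phi\,du+\sum_{k=0}^1\int_{\Gamma_{r/2}}f_k\,y^k\phi\,du.\tag{4.2}$$

*Step 2: substitution of the loop equations.* Apply $\langle\cdot\rangle_\tau$ to (4.2). Eliminate $y^k\phi$ by means of (3.4), using (3.3) in the first sum and (3.2) in the second. Then take the coefficient of $\tau_I$.

Up to a tempered multiple of $e^{-\delta N}$, this writes $M_{n+1}$ as a finite sum. Each term is $\hbar^d$ times a moment $M_{n'}$, possibly differentiated and integrated against a kernel independent of $N$. The terms coming from $\eta$, $\beta$ and $c_k$ have $n'\le n$ and $d\ge0$. The terms coming from $E_k$ have $d\ge\max(1,n'-n-1)$ by (3.5). In every case
$$d+q-\tfrac23n'\ \ge\ q+\tfrac13-\tfrac23(n+1).\tag{4.3}$$

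It remains to check that the integrals preserve temperedness. On both contours $y$, $\eta$, $\beta(\cdot,z_l)$ and their $u$-derivatives are bounded. The contour $\Gamma_{r/2,\epsilon}$ has $u$-length $O(1+|\log\epsilon|)$, and $\rho\ge\epsilon$ on it. Integration over it therefore preserves temperedness, whatever the exponent.

On $\Gamma_{r/2}$ only $k\le1$ occurs. The moments there have order at most $n+2$, are not differentiated, and have at most two arguments on the contour. These integrals converge and are tempered by (4.1), since $pm>2C_0$.

Inserting $(\mathrm E_q)$ and using (4.3) gives $(\mathrm E_{q+1/3})$. ∎

Thus every moment, and hence every cumulant of $\phi$, has a complete expansion in nonnegative powers of $\hbar$, with tempered coefficients and remainders.

### 4.2. Recursion

*Proof of Theorem 1.* Define $\omega_{g,n}$ as the coefficient of $\hbar^{2g-2+n}$ in $\omega_n$, for the moment allowing $g\in\frac12\mathbb Z$. The only term of negative order is $\omega_{0,1}=y\,du$.

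On $\Sigma_j$ we have
$$\frac{\theta_j}{\varsigma(\theta_jt)}=\frac1t\exp\frac12\iint_{[u-t/2,\,u+t/2]^2}\Big(\beta-\frac1{(u'-u'')^2}\Big)du'du''.$$
The relation between moments and cumulants then shows that $\langle R(\hbar t)\rangle_\tau\,du/\langle1\rangle_\tau$ is $e^{ty}$ times the series (1.5), with differentials in $z_l$ divided by $du(z_l)$.

Put $d=2g-1+n\ge0$. Abbreviate $\omega=\omega_{g,n+1}(\cdot,z_I)$ and $\mathcal P^i=\mathcal P^i_{g,n+1}(\cdot,z_I)$, where $z_l\in\Omega_{3r}$ and $3r\le r_0$. For a polynomial $F$ let
$$\mathcal W_F=F(y)\,\omega+\sum_{i\ge1}F^{(i)}(y)\,\mathcal P^i.$$
By Proposition 4.1 we may expand the loop equations term by term, provided that $f$ decays at a sufficiently large exponential rate. This gives
$$\int_{\Gamma_{r/2}}f\,\mathcal W_F=0,\qquad\frac1{2\pi\mathrm i}\int_{\Gamma_{r/2,\epsilon}}\mathcal W_F=\delta_{n,0}\,c_d\,F^{(d)}(0).\tag{4.4}$$

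We prove the theorem by induction on $d$. We prove at the same time that $\omega+\sigma^*\omega$ is holomorphic at $s$, and that $\omega=0$ if $g<0$. By the induction hypothesis, the $\mathcal P^i$ are meromorphic on $\hat S_{2r}\cup D_\epsilon$, with poles only at $s$ and $h$, of orders bounded independently of $z_I$.

*Continuation across the seam.* Write $\mathcal W_F+\sigma^*\mathcal W_F=T_F(u)\,du$. The function $T_F$ is holomorphic on the connected set $S_{2r}\setminus(-\infty,\log L]$. For $u\in S_{2r}\setminus\overline{S_r}$ and large $m$, temperedness gives
$$e^{mu}T_F(u)=\frac1{2\pi\mathrm i}\Big(\int_{\partial S_{2r}}-\int_{\partial S_{r/2}}\Big)\frac{e^{mu'}T_F(u')}{u'-u}\,du'.$$
The second integral vanishes by (4.4). So $T_F$ extends holomorphically to $S_{2r}$. Taking $F=1$ and $F=y$, we solve for $\omega$:
$$\omega=\frac{(T_y-T_1\,\sigma^*y)\,du-\mathcal P^1-\sigma^*\mathcal P^1}{y-\sigma^*y}.\tag{4.5}$$
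This continues $\omega$ to $\hat S_{2r}$, with a pole only at $s$. The terms containing $T_1$ and $T_y$ are holomorphic there, and so is $\omega+\sigma^*\omega$.

*The hard edge.* Holomorphy of $T_F$ gives $\operatorname{Res}_s\mathcal W_F=0$. The point $h$ is now an isolated singularity, and the second equation in (4.4) becomes
$$\operatorname*{Res}_hF(y)\,\omega=-\operatorname*{Res}_h\sum_iF^{(i)}(y)\,\mathcal P^i+\delta_{n,0}\,c_d\,F^{(d)}(0).\tag{4.6}$$
For $F=y^k$ with $k$ large, the right side vanishes. As $y$ is a local coordinate, $\omega$ has at most a pole at $h$, of order bounded independently of $z_I$. Both sides of (4.6) thus depend on finitely many Taylor coefficients of $F$, and (4.6) holds for every holomorphic germ $F$.

*Initial and vanishing terms.* If $d=0$, then all $\mathcal P^i$ vanish and $c_0=0$. So $\omega$ is holomorphic near the seam. A sphere has no nonzero holomorphic differentials. This gives the description of $\omega_{1/2,1}$ for $n=0$, the identity $\omega_{0,2}=B$ for $n=1$, and $\omega=0$ for $n\ge2$.

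Let $d\ge1$. Then $\omega$ is rational, with poles of bounded order at $s$ and $h$ only. By symmetry, $\omega_{g,n+1}$ is a finite sum of products of such differentials.

Consider a term of $\mathcal P^i$ built from correlators of genera $g_a\ge0$, integrated in $m_a\ge1$ variables each. Counting powers of $\hbar$ in (1.5) gives $g\ge\sum_a(g_a+m_a-1)\ge0$. So for $g<0$ all $\mathcal P^i$ vanish, and $\omega=0$.

*The recursion.* By the residue theorem,
$$\omega(z)=\Big(\operatorname*{Res}_{w=s}+\operatorname*{Res}_{w=h}\Big)\,\omega(w)\int_h^wB(z,\cdot).$$
By (4.6), the residue at $h$ is the second line of (1.6).

From (1.5) we have $\mathcal P^1=Q(w,w)/2du$, where $du\,du'/(u-u')^2$ is first subtracted from $Q$ if $(g,n)=(1,0)$. Sum $Q$ over both sheets in both arguments, with the same subtraction in the two diagonal terms. By the induction hypothesis, the result is $du\,du'$ times a holomorphic function of $(u,u')$ near $s$. Hence
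$$\mathcal P^1+\sigma^*\mathcal P^1=-\frac{Q(w,\sigma w)}{du}+(\text{holomorphic})\,du.$$
By (4.5), $\omega$ has the same principal part at $s$ as $Q(w,\sigma w)/((y-\sigma^*y)du)$. This differential is odd under $\sigma$. We may therefore replace $\int_h^wB$ by its odd part $\frac12\int_{\sigma w}^wB$, which gives the first line of (1.6). ∎

### 4.3. Free energies

*Proof of Theorem 2.* For admissible $f$, with $L$ close enough to $b$, Cauchy's formula gives
$$\sum_if(\lambda_i)=\frac1\hbar\int f\,d\mu+\frac1{2\pi\mathrm i}\oint\hat f\,\phi\,du.\tag{4.7}$$
The derivatives of $\gamma\mapsto\log Z_N(V,\gamma U)$ are the cumulants of $\sum_iU(\lambda_i)$. By Theorem 1, the $n$th derivative is $O(\hbar^{n-2})$ uniformly for $\gamma\in[0,1]$. Taylor's formula at $\gamma=0$ now gives (1.10), since $\beta$ integrates to zero on nested contours.

Now let $U=0$, so that $\omega_{1/2,1}=0$. Let $V$ move along a segment of regular potentials with fixed $b$, and denote the derivative by a dot. Then $(\log Z_N)^{\textstyle\cdot}=-\hbar^{-1}\langle\sum_i\dot V(\lambda_i)\rangle$.

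Since $\dot\mu$ has mass zero, $\dot y\,du+d\dot{\hat V}$ is holomorphic on each sheet. So $\dot y\,du$ has a primitive $\dot\Phi$ near the seam, and $\dot\Phi+\dot{\hat V}$ extends holomorphically to each sheet. We may thus replace $-\dot{\hat V}$ by $\dot\Phi$ in the contour integral (4.7), and obtain
$$(\log Z_N)^{\textstyle\cdot}\sim-\frac1{\hbar^2}\int\dot V\,d\mu+\sum_{g\ge1}\hbar^{2g-2}\,\Xi_g(\dot y),\qquad\Xi_g(\dot y)=\Big(\operatorname*{Res}_h+\operatorname*{Res}_s\Big)\dot\Phi\,\omega_{g,1}.\tag{4.8}$$
The expansion is uniform along the segment. Integrating it from $ax$ to $V$ and using Proposition 2.3 proves (1.7), with $\dot F_g=\Xi_g(\dot y)$. The leading coefficient is identified by Proposition 3.1.

*Genus one.* Let $\{z;u\}$ be the Schwarzian derivative. From (1.5),
$$\mathcal P^1_{1,1}=\tfrac1{12}\{z;u\}\,du,\qquad\mathcal P^2_{1,1}=\tfrac1{24}\,\partial_u^2y\,du,$$
and the other $\mathcal P^i_{1,1}$ vanish. At $h$ we have $\{z;u\}=-p^2/2$ and $\partial_u^2y=0$. By (4.6), the principal part of $\omega_{1,1}$ at $h$ is $(c_1+\frac p{24})\,dy/y^2$. Up to a constant, $\dot\Phi=\frac{\dot y'(h)}{p\,y'(h)}\,y+O(y^2)$. So the residue at $h$ is $(\kappa+\frac1{24})\,\dot y'(h)/y'(h)$.

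At $s$ write $u=\log b+\xi^2/2$ and $y=y(s)+y_\xi\,\xi+\cdots$. The principal part of $\omega_{1,1}$ is
$$\Big(-\frac1{8y_\xi\,\xi^4}+\frac{\rm const}{\xi^2}\Big)d\xi.$$
The function $\dot\Phi$ has no linear term, and its cubic term is $\dot y_\xi\,\xi^3/3$. So the residue at $s$ is $-\frac1{24}\,\dot y'(s)/y'(s)$. Since $y'=1$ for the potential $ax$, integration gives (1.8).

*Higher genus.* Let $g\ge\frac32$. By (1.6), $\omega_{g,1}$ depends rationally on finitely many Taylor coefficients of $y$ at $h$ and $s$, with denominators powers of $y'(h)$ and $y'(s)$. So $\Xi_g$ is a rational one-form on a finite-dimensional real vector space of such coefficients, with $y(h)=0$.

Rescaling $y$ and $\hbar$ by a common factor, and $t$ by its inverse, preserves (1.5). It follows inductively from (1.6) that $\omega_{g,n}$ is homogeneous of degree $2-2g-n$ in $y$. Hence $\Xi_g$ is homogeneous of degree $2-2g$.

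We claim that $\Xi_g$ is closed. Any variation of the Taylor coefficients is realised by a real polynomial $Y$ with $Y(0)=Y(-\theta)=0$. By Proposition 2.2, it comes from a polynomial variation of $V$ and a variation of $\mu$ of mass zero. Cut off the variation of $V$ outside a neighbourhood of $[0,b]$.

Small variations of this kind preserve regularity. The conditions on $\psi$ persist by (2.2). Positivity of $V_{\rm eff}$ persists near $b$ because $xV'_{\rm eff}=y_2-y_1$ and $y'(s)>0$. It persists elsewhere because the variation of $V_{\rm eff}$ is bounded. Thus $\Xi_g=dF_g$ on a nonempty open set, and $\Xi_g$ is closed by rationality.

By Cartan's formula, a closed one-form that is homogeneous of degree $2-2g\ne0$ is the differential of $\Xi_g(y)/(2-2g)$. This proves (1.9) for fixed $b$. Neither $F_g$ nor $\Xi_g(y)$ depends on $b$ for the potential $ax$, so $C_g$ depends only on $\theta$ and $\alpha$. ∎

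## 5. Laguerre ensemble

We compare the recursion with exact moments for $V=ax$ and $U=0$, where $y=z$. Put $n_l=\theta l+\alpha+1$ for $0\le l<N$. The determinant formula used for (2.3) gives
$$\Big\langle\sum_i(a\lambda_i)^k\Big\rangle=\hbar^k\sum_l\frac{\Gamma(n_l+k)}{\Gamma(n_l)}\prod_{i\ne l}\frac{n_l+k-n_i}{n_l-n_i}.\tag{5.1}$$

**Example 5.1.** With $\xi=z+1+\theta$, the recursion gives
$$\omega_{1,1}=\Big(c_1+\frac p{24}\Big)\frac{dz}{z^2}+\frac1{24}\,d\Big(\frac{1+\theta}{\xi^3}-\frac{2+\theta}{\xi^2}-\frac{1+\theta-p}\xi\Big).$$
At $\infty_1$ this is $\big(\frac{1+\theta}2\nu^2+O(z^{-1})\big)dz/z^2$, and $ax_1\sim-z$. The coefficient of $\hbar$ in the first moment is therefore $-\frac{1+\theta}2\nu^2$. This agrees with the exact value $\frac{1+\theta}2(\hbar^{-1}-\nu^2\hbar)$ from (5.1).

**Example 5.2.** In genus $\frac32$ only the last term of (1.6) contributes:
$$\omega_{3/2,1}=2c_2\frac{dz}{z^3},\qquad c_2=\frac{(1-\theta^2)\,\nu\,(4\nu^2-1)}{24}.$$
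So the coefficient of $\hbar^2$ in the second moment is $2c_2$. By (5.1), the second moment is $\hbar^2$ times
$$\sum_ln_l^2+(2N-1)\sum_ln_l+N(N-1)+4\binom N3.$$
This polynomial in $N$ does take the value $2c_2$ at $N=-\nu$.

For any regular potential, (1.9) gives $F_{3/2}=-c_2\,\partial_y^2\Phi(h)+C_{3/2}$. For $y=z$, Proposition 2.3 gives $F_{3/2}=c_2/\theta^2$. Hence $C_{3/2}=0$, and in general
$$F_{3/2}=c_2\Big(\frac1{\theta^2\,y'(h)}+\frac{y''(h)}{2p\,y'(h)^2}\Big).$$

## Appendix A. Concentration

We prove Proposition 3.1 by regularising the logarithmic energy, in the manner of [MM]. Put
$$\Lambda_\epsilon(x,x')=-\tfrac12\sum_j\log\big((x^{\theta_j}-x'^{\theta_j})^2+\epsilon^2\big)\le\Lambda(x,x').$$
The measure $\mu$ and its image under $x\mapsto x^\theta$ have densities in $L^q$ for some $q>1$. By Hölder's inequality we can choose $\epsilon=N^{-A}$, with $A\ge2$ fixed, such that $\int(\Lambda-\Lambda_\epsilon)(x,\cdot)\,d\mu\le1/N$ for all $x$.

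For $M=\sum_i\delta_{\lambda_i}-N\mu$ we have
$$D:=\iint\Lambda_\epsilon\,dM\,dM=\sum_j\int_0^\infty e^{-\epsilon t}\Big|\int e^{\mathrm itx^{\theta_j}}dM\Big|^2\frac{dt}t\ \ge0.$$
Expanding $D$ and using $\ell=\iint\Lambda\,d\mu\,d\mu+\int V\,d\mu$ gives
$$\sum_{i<l}\Lambda(\lambda_i,\lambda_l)+N\sum_iV(\lambda_i)\ \ge\ N^2\mathcal E+\tfrac12D+N\sum_iV_{\rm eff}(\lambda_i)-CN\log N.$$
Jensen's inequality with respect to $\mu^{\otimes N}$ gives $N!Z_N\ge e^{-N^2\mathcal E-CN}$. Since $V_{\rm eff}\sim V$ at infinity, the integral of $x^\alpha e^{U-\nu V-NV_{\rm eff}/2}$ is bounded for large $N$. This proves the first estimate.

It also shows that $X=D+N\sum_iV_{\rm eff}(\lambda_i)$ satisfies $\langle e^{X/2}\rangle\le e^{CN\log N}$. For the event $\mathcal G=\{X\le N^{4/3}\}$ we deduce
$$\langle e^{X/4}\mathbf 1_{\mathcal G^c}\rangle\le e^{-N^{4/3}/5}.\tag{A.1}$$
Split the Fourier integral of $f$ at $|t|=1/\epsilon$ and apply the Cauchy–Schwarz inequality to each part. This gives
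$$\Big|\int f(x^{\theta_j})\,dM\Big|\le C\|f\|_{H^1}\big(D^{1/2}+N\epsilon^{1/2}\big),$$
which proves the second estimate on $\mathcal G$.

For the third estimate, apply the above to $N-1$ particles with weight $W$. This amounts to replacing $U$ by $U-V$. On $\mathcal G$ we have the second estimate and $\sum_iV_{\rm eff}(\lambda_i)\le N^{1/3}$. Hence $N^{-1}\sum_if(\lambda_i)\to\int f\,d\mu$, uniformly on $\mathcal G$, for every continuous $f$ of at most logarithmic growth. Take $f=\int\Lambda(\cdot,x)\,d\mu(x)$ and use Jensen's inequality in $x$ with respect to $\mu$. We obtain
$$\frac{Z_N}{Z'}=\frac1N\Big\langle\int\Pi_0(x)W(x)\,dx\Big\rangle'\ \ge\ e^{-N\ell-o(N)}.\tag{A.2}$$

For $x\ge L$ and $\delta\le1$ we always have $\Pi_\delta(x)\le(Cx)^{(1+\theta)N}e^{C\sum_iV_{\rm eff}(\lambda_i)}$. By (A.1) and the growth of $V$, the event $\mathcal G^c$ therefore contributes at most $e^{CN-N^{4/3}/6}x^{-2}$ to $W\langle\Pi_\delta\rangle'$. On $\mathcal G$ the same inequality gives $W\Pi_\delta\le e^{-N(\ell+1)}x^{-2}$ for $x\ge L'$, if $L'$ is large.

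Finally, on $\mathcal G$ and uniformly for $x\in[L,L']$,
$$\frac1N\log\big(W(x)\Pi_\delta(x)\big)\le-\ell-V_{\rm eff}(x)+C\delta+o(1).$$
As $V_{\rm eff}$ has a positive minimum on $[L,L']$, these bounds and (A.2) prove the third estimate for small $\delta$. ∎
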